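\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Drinfeld--Sokolov hierarchies and Hurwitz spaces]{Generalized Drinfeld--Sokolov hierarchies and Frobenius structures on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bi-Hamiltonian structure of the classical affine $\mc W$-algebra attached to a nilpotent element $f$ of a simple Lie algebra $\mf g$ and a semisimple cyclic or quasi-cyclic element $f+s$. For non-principal $f$ it has no dispersionless limit. We show that it acquires one in action-angle variables, after passing to the commutant of the currents which are central for the first bracket. The limit is the flat pencil of a semisimple Frobenius structure on a Hurwitz space. The central invariants are constants, proportional to the square lengths of coroots. In particular, for simply laced $\mf g$ all these generalized Drinfeld--Sokolov hierarchies are of topological type.
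\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DSKV13} De Sole, Kac and Valeri attached to a nilpotent element $f$ of a simple Lie algebra $\mf g$, and to a suitable $s\in\mf g$, a pencil $H-zK$ of Poisson structures on the classical affine $\mc W$-algebra $\mc W(\mf g,f)$. When $f+s$ is semisimple, the pencil carries an integrable hierarchy which generalizes those of Drinfeld and Sokolov \cite{DS85}. The hierarchies of minimal and short nilpotents were written down in \cite{DSKV14}. The existence theorem was extended in \cite{DSJKV21} to all but seven nilpotent orbits.

For principal $f$ much more is known. Dubrovin, Liu and Zhang \cite{DLZ08} showed that the dispersionless limit of the pencil comes from the Frobenius structure on the orbit space of the Weyl group, and they computed the central invariants. For simply laced $\mf g$ the hierarchy is of \emph{topological type}, the type which governs semisimple cohomological field theories. In the present paper we prove the corresponding theorem whenever $f+s$ is a semisimple cyclic or quasi-cyclic element in the sense of \cite{DSJKV21}.

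The first difficulty is to state such a theorem. The leading term of $H$ is the Poisson structure of the Slodowy slice, which vanishes only for principal $f$. So there is no dispersionless limit. For distinguished $f$, Pavlyk \cite{Pav00} and Dinar \cite{Din21} removed this term by a Dirac reduction which keeps only $\operatorname{rk}\mf g$ of the fields, and they obtained algebraic Frobenius manifolds. For the nonlinear Schr\"odinger hierarchy \cite{CDZ04} and the constrained KP hierarchies \cite{LZZ15} there is instead a substitution which keeps all the dynamical fields: two fields $\psi_\pm$ are replaced by $\psi_+\psi_-$ and $\psi_-'/\psi_-$. We read these as an action and the derivative of an angle, and show that a substitution of this kind always exists.

Let $\mf c$ be the centralizer of $f$ and $s$ in $\mf g_0$. Its currents are constant along the hierarchy, and their commutant has
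$$
n=\dim\mf g^f-\dim\mf c
$$
fields. We prove that, in action-angle variables, the pencil on the commutant has a semisimple dispersionless limit. This limit is an $n$-dimensional Frobenius manifold whose canonical coordinates $u_1,\dots,u_n$ are the branch points of the spectral curve. If the monodromy at $u_i$ is the reflection in the root $\alpha_i$, the central invariants are
$$
c_i=-\tfrac1{48}(\alpha_i^\vee|\alpha_i^\vee)\,.
$$
The sign is due to the conventions of \cite{DSKV14}. The precise statement is Theorem \ref{thm:main}. The Frobenius manifolds obtained are in general attached to curves of positive genus. For example, the hierarchies in \cite{DSKV14} which reduce to Svinolupov's equations \cite{Svi91} give, for each simple Jordan algebra, a Frobenius manifold of the same dimension.

Several ideas are borrowed. Frobenius structures on Hurwitz spaces were found by Dubrovin \cite{Dub92,Dub96} through Whitham averaging. Dispersive corrections to the averaged KdV brackets were constructed by Maltsev \cite{Mal10}, and a relation between Hurwitz spaces and KdV tau-functions is proved in \cite{GJZ23}. Averaging treats a special family of solutions, whereas we make an invertible change of variables. The use of the determinant of the unreduced symbol is due to Lorenzoni, Pedroni and Raimondo \cite{LPR19}. The kernel in Lemma \ref{lem:stokes} is the two-point function of \cite{BDY21}.

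Our change of variables is a formal series in derivatives, defined near a generic constant Lax operator. The hierarchies of \cite{DSJKV21} with non-semisimple $f+s$ are not treated. The base field is $\mb C$.

\section{Poisson vertex algebras and central invariants}

\subsection{Setup and notation}

We use Poisson vertex algebras as in \cite[Sec.~2]{DSKV14}, over the following completed algebras. For a polydisc $U$ with coordinates $v^1,\dots,v^N$, let $\mc A=\mc A(U)$ be the algebra of formal series in the $\partial^mv^i$, $m\geq1$, with coefficients holomorphic on $U$. We shrink $U$ when needed. We give $\partial$ and $\lambda$ degree $1$, and a superscript $[j]$ denotes the component of degree $j$. Note that $\ker\partial=\mb C$ and $\mb C\cap\partial\mc A=0$. A \emph{Miura transformation} is a change of variables $\tilde v^i\in\mc A$ whose degree zero part is a local biholomorphism.

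A Poisson structure $P$ is given by $\{v^i{}_\lambda v^j\}=P^{ji}\in\mc A[[\lambda]]$. Its \emph{symbol} $P(\lambda)$ is obtained by setting all derivatives of $v$ to zero. If new variables are introduced, and $N(\lambda)$ is the symbol of their linearization, the new symbol is
\begin{equation}\label{eq:transf}
N(\lambda)P(\lambda)N(-\lambda)^T\,.
\end{equation}
We call $h\in\mc A$ a \emph{Casimir density} if $\{\tint h,\cdot\,\}=0$. We say that $P$ has a \emph{dispersionless limit} if $P^{[0]}=0$. Then $P(\lambda)=\eta\lambda+O(\lambda^2)$. If $\det\eta\neq0$, then $\eta$ is a flat contravariant metric, and the degree zero parts of Casimir densities are flat functions for it.

Let $P_z=P_H-zP_K$ be a pencil with a dispersionless limit $\eta_z=\eta_H-z\eta_K$, and suppose that $\det\eta_z$ has $N$ distinct roots $u_i$. The Nijenhuis tensor of $\eta_H\eta_K^{-1}$ vanishes \cite{Fer01}. Hence, if all $du_i\neq0$, the $u_i$ are coordinates and
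$$
\eta_z=\sum_if^i(u_i-z)\,\partial_{u_i}\otimes\partial_{u_i}\,.
$$
The pencil is then called \emph{semisimple}. Its \emph{central invariants} $c_i$ are defined by expanding the roots in $z$ of $\lambda^{-N}\det P_z(\lambda)$:
\begin{equation}\label{eq:ci}
z=u_i+3f^ic_i\lambda^2+O(\lambda^3)\,.
\end{equation}
By second order perturbation theory this agrees with the formula in \cite[Sec.~2]{DLZ08}. By \cite{DLZ06}, $c_i$ depends only on $u_i$, and two pencils with the same limit are Miura equivalent if and only if they have the same $c_i$. Following \cite{DLZ08}, a pencil is of \emph{topological type} if its limit comes from a semisimple Frobenius manifold and its central invariants are equal non-zero constants.

We shall also allow coefficients which are formal power series in some of the coordinates. The equations $\partial c_i/\partial u_j=0$, $j\neq i$, are differential consequences of the Jacobi identity, so they hold in this case too.

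\subsection{Commuting flows}

\begin{lemma}\label{lem:rect}
Let $X_1,\dots,X_g$ be commuting evolutionary vector fields whose degree zero parts are linearly independent. There is a Miura transformation to variables $(y,\theta_1,\dots,\theta_g)$ in which $X_a=\partial/\partial\theta_a$. In particular, if $B_a\in\mc A$ satisfy $X_aB_b=X_bB_a$, then $B_a=X_aF$ for some $F\in\mc A$.
\end{lemma}
\begin{proof}
Choose coordinates with $X_a^{[0]}=\partial/\partial\theta_a$. Consider the differential $\sum_ad\theta_a\,X_a$ on $\mc A\otimes\bigwedge(d\theta_1,\dots,d\theta_g)$. Its degree preserving part is the de Rham differential in $\theta$, which is exact on forms of positive order. So we can correct $y$ and $\theta$, degree by degree, to get $X_ay=0$ and $X_a\theta_b=\delta_{ab}$.
\end{proof}

\begin{lemma}\label{lem:cas}
Let $\tint F_1,\dots,\tint F_g$ be in involution, let $X_a=\{\tint F_a,\cdot\,\}$, and let $h$ be a Casimir density. Then $X_ah=\partial B_a$ for some $B_a\in\mc A$, and $X_aB_b=X_bB_a$.
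\end{lemma}
\begin{proof}
Write $\{h_\lambda\,\cdot\,\}=\lambda D+O(\lambda^2)$. By sesquilinearity $D$ commutes with $\partial$. By the Jacobi identity it is a derivation of the Lie algebra $\mc A/\partial\mc A$. Skew-symmetry gives $X_ah=\partial B_a$ with $\tint B_a=\tint DF_a$. The element $X_aB_b-X_bB_a$ is killed by $\partial$, so it is a constant. Its integral is $D\{\tint F_a,\tint F_b\}=0$, so it vanishes.
\end{proof}

\section{Classical $\mc W$-algebras and their spectral curves}

\subsection{Setup and notation}

Let $\mf g$ be a simple Lie algebra of rank $r$ with adjoint group $G$. We normalize the invariant form so that $(\alpha|\alpha)=2$ for long roots. Let $\{e,2x,f\}$ be an $\mf{sl}_2$-triple, where $e=x=f=0$ is allowed. Let $\mf g=\bigoplus_j\mf g_j$ be the $\ad x$-grading and $d$ its depth. We fix $0\neq s\in\mf g_\kappa$ such that:
\begin{enumerate}[(i)]
\item either $\kappa=d$, or $\kappa=d-\frac12$ and the centralizer of $s$ in $\mf g_{\frac12}$ is coisotropic for the form $(f|[\cdot\,,\cdot])$;
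\item $f+s$ is semisimple.
\end{enumerate}
Let $\mf l\subset\mf g_{\frac12}$ be the orthocomplement of this centralizer, and let $\mf n=\mf l\oplus\mf g_{\geq1}$. Then $s\in\mf g^e$ and $[s,\mf n]=0$. By invariance of the form,
\begin{equation}\label{eq:sg}
[s,\mf g]\subset\mf g_{\geq0}\oplus[f,\mf l]=\mf g^e\oplus[f,\mf n]\,.
\end{equation}

We identify $\mc W(\mf g,f)$ with the algebra of differential polynomials in the coordinates of a point $q$ of the slice $S=f+\mf g^e$, and we put $\phi(z)=q+zs$. The pencil $H_z=H-zK$ of \cite{DSKV13} is the reduction of
$$
\{a_\lambda b\}_z=[a,b]+(a|b)\lambda+z(s|[a,b])\,,\qquad a,b\in\mf g\,.
$$
Before the reduction, a functional with gradient $\xi$ generates the flow $[\partial+\phi(z),\xi]$. The reduction adds to $\xi$ a gauge term in $\mf g_{>0}\subset(\mf g^e)^\perp$ which makes the flow tangent to $S$. Thus
\begin{equation}\label{eq:H}
H_z\xi=[\partial+\phi(z),\hat\xi]\,,
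\end{equation}
where $\hat\xi\in\mf g\otimes\mc A$ is the unique lift of the covector $\xi$ on $S$ for which the right hand side lies in $\mf g^e\otimes\mc A$. The lift exists and is unique because $\ad f:(\mf g^e)^\perp\to\mf g/\mf g^e$ is bijective, while the other terms of $\partial+\phi(z)$ do not lower the $\ad x$-degree. In the same way, by \eqref{eq:sg}, there is a unique $\nu\in\mf n\otimes\mc A$ with $[s,\hat\xi]+[\partial+q,\nu]\in\mf g^e\otimes\mc A$. Then $\hat\xi+(w-z)\nu$ is the lift for the parameter $w$, and
\begin{equation}\label{eq:K}
K\xi=-[s,\hat\xi]-[\partial+q,\nu]\,.
\end{equation}

Let $Z$ be the evolutionary field $Zq=-s$. Since $H_z$ depends only on $q+zs$, we have
\begin{equation}\label{eq:exact}
\operatorname{Lie}_ZH=K\,,\qquad\operatorname{Lie}_ZK=0\,.
\end{equation}
Let $\mc E$ be the derivation counting conformal weight. Coordinates on $\mf g^e\cap\mf g_j$ have weight $1+j$, and $\partial$, $\lambda$ have weight $1$. The $\lambda$-brackets $H$ and $K$ have weights $-1$ and $-\kappa-2$.

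Let $\mf m$ be the centralizer of $f+s$, and let $\mf c=\mf m\cap\mf g_0$. The algebra $\mf c$ centralizes $s$ and the $\mf{sl}_2$-triple. Grade $\mf g$ by $\frac12\mb Z/(\kappa+1)\mb Z$. Then $f+s$ is homogeneous, and the component of degree $0$ is $\mf g_0$. So $\mf c$ is the fixed subalgebra of a finite order automorphism of $\mf m$. Hence it is reductive and contains regular semisimple elements of $\mf m$ \cite{BM55}. Let $\ell$ be its rank and $G_{\mf c}\subset G$ its connected group. Let $J\in\mf c$ be the orthogonal projection of $q$. We put
$$
n=\dim S-\dim\mf c\,,\qquad g=\tfrac12(n-r-\ell)\,.
$$

\subsection{Preliminary computations}

Let $\Delta(z)$ be the coefficient of $\lambda^r$ in $\det(\lambda+\ad\phi(z))$.

\begin{lemma}\label{lem:generic}
The following holds for all $q^\circ$ in a non-empty Zariski open subset of $S$.
\begin{enumerate}[(a)]
\item The stabilizer of $q^\circ$ in $\mf c$ is zero. The centralizer $\mf h$ of $J(q^\circ)$ in $\mf m$ is a Cartan subalgebra of $\mf g$.
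\item Let $t=z^{1/(\kappa+1)}$. For $q$ near $q^\circ$, the element $\Ad(t^{-x})\phi(z)$ is conjugate to
$$
p^0(z)=t(f+s)+\chi^0+O(t^{-\frac12})\in\mf h\,,
$$
where $\chi^0\in\mf h\cap\mf c$ is conjugate to $J$. The conjugating element is holomorphic in $q$ and $t^{-\frac12}$, including at $t=\infty$.
\item The polynomial $\Delta(z)$ has degree $n$ and simple roots.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $J$ regular semisimple in $\mf m$. Take the component of $q^\circ$ in $\mf g^e\cap\mf c^\perp$ with non-zero projections on all weight spaces of $\mf h\cap\mf c$. An element of the stabilizer lies in $\mf h\cap\mf c$ and commutes with $\mf g^e\cap\mf c^\perp$, hence with $\mf c^\perp$. So it is orthogonal to the non-zero ideal $\mf c^\perp+[\mf c^\perp,\mf c^\perp]$, and it vanishes.

(b) We have $\Ad(t^{-x})\phi(z)=t(f+s)+\sum_{j\geq0}t^{-j}q_j$, where $q_j\in\mf g_j$ are the components of $q-f$. Since $\ad(f+s)$ is invertible on $\mf m^\perp$, the inverse function theorem conjugates this to $t(f+s)+J+O(t^{-\frac12})\in\mf m$. Since $f+s$ is central in $\mf m$ and $J$ is regular there, a second conjugation brings it to $\mf h$.

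(c) We have $\Delta=\prod_\alpha\alpha(p^0)$, so by (b) its degree is $\dim\mf m^\perp/(\kappa+1)$. Let $n_j$ be the dimensions of the components of $\mf m^\perp$ in the cyclic grading. As $\ad(f+s)$ is invertible on $\mf m^\perp$, we have $n_j=n_{j-1}$. Hence $\deg\Delta=n_0+n_{\frac12}$.

Here $n_0=\dim\mf g_0-\dim\mf c$, and $n_{\frac12}$ is the rank of $\ad(f+s)$ on $\mf g_{\frac12}\oplus\mf g_{-\kappa-\frac12}$. This map is injective on $\mf g_{\frac12}$. For $b\in\mf g_{-\kappa-\frac12}$ we have $[f,b]=0$, and by \eqref{eq:sg} $[s,b]=[f,v]=[f+s,v]$ for some $v\in\mf l$. So $n_{\frac12}=\dim\mf g_{\frac12}$, and $\deg\Delta=n$.

The discriminant $\prod_\alpha\alpha$ is a square-free polynomial on $\mf g$. Since $G\times S\to\mf g$ is smooth, its restriction to $S$ is square-free. Its restriction to a generic line in the direction $s$ therefore has simple roots.
\end{proof}

\subsection{The main theorem}\label{sec:main}

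Fix $q^\circ$ as in Lemma \ref{lem:generic}. Let $C$ be the compact Riemann surface of the algebraic function $p^0(z)$ at $q=q^\circ$. It is a Galois covering of $\mb P^1$ whose group $W'$ is a subgroup of the Weyl group, and $p^0$ is $W'$-equivariant. Let $C^\circ$ be the part over $\{z\in\mb C\mid\Delta(z)\neq0\}$. We denote points of $C^\circ$ and their projections by the same letter. Over a root $u_i$ of $\Delta$ exactly one pair of roots $\pm\alpha_i$ vanishes on $p^0$, and
\begin{equation}\label{eq:beta}
\alpha_i(p^0(z))^2=\beta_i(z-u_i)+O\big((z-u_i)^2\big)\,,\qquad\beta_i\neq0\,.
\end{equation}

The space of coinvariants $(H_1(C,\mb R)\otimes\mf h_{\mb R})_{W'}$ has the symplectic form
$$
\langle\gamma\otimes\mu,\gamma'\otimes\mu'\rangle=\sum_{\sigma\in W'}(\gamma\cdot\sigma\gamma')\,(\mu|\sigma\mu')\,.
$$
Fix a Lagrangian subspace $\mc L$ in it. By the Riemann bilinear relations, an equivariant holomorphic $\mf h$-valued differential with zero periods on $\mc L$ vanishes.

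Moving the branch points $u=(u_1,\dots,u_n)$ gives a family of coverings $C_u$, a chart of a Hurwitz space. On $C_u$ there is a unique equivariant $\mf h$-valued differential $\omega_u$ with the following properties: it is holomorphic over finite $z$, it has zero periods on $\mc L$, and $\omega_u-(f+s)dt$ is holomorphic at $z=\infty$ on the branch of Lemma \ref{lem:generic}(b).

\begin{theorem}\label{thm:main}
The number $g$ is a non-negative integer. Near $q^\circ$ there is a Miura transformation from $q$ to variables $\psi\in G_{\mf c}$, $y\in Y\subset\mb C^{n-g}$ and $\theta\in\mb C^g$ with the following properties. Put $k=\partial\theta$, and let $M$ be the formal manifold with ring of functions $\mc O(Y)[[k]]$.
\begin{enumerate}[(a)]
\item The subalgebra $\mc A(M)$ generated by $y$ and $k$ is closed under both $\lambda$-brackets. It is preserved by all flows of the generalized Drinfeld--Sokolov hierarchy.
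\item If $y$ and $k$ are given degree zero, the pencil on $\mc A(M)$ has a dispersionless limit and is semisimple. On $k=0$ its canonical coordinates $u_i$ are the roots of $\Delta$.
\item The limit is the flat pencil of an analytic Frobenius manifold of charge $\frac{\kappa-1}{\kappa+1}$. This is the Hurwitz space of the coverings $C_u$, with idempotents $\partial_{u_i}$ and metric
\begin{equation}\label{eq:metric}
-\sum_{i=1}^n\Res_{z=u_i}\frac{(\omega_u|\omega_u)}{dz}\;du_i^2\,.
\end{equation}
The residues are taken in the $z$-plane.
\item The central invariants are $c_i=-\frac1{48}(\alpha_i^\vee|\alpha_i^\vee)$.
\end{enumerate}
\end{theorem}

The variables $\theta$ and $\psi$ are recovered from $y$, $k$ and the frozen currents $J$ by a quadrature and a linear ordinary differential equation. The proof occupies Sections \ref{sec:aa} and \ref{sec:frob}.

\begin{corollary}\label{cor:top}
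If $\mf g$ is simply laced, the pencil on $\mc A(M)$ is of topological type. If moreover $g=0$, its negative is Miura equivalent to the bi-Hamiltonian structure of the Dubrovin--Zhang hierarchy of the Hurwitz space, with the metric opposite to \eqref{eq:metric}.
\end{corollary}
\begin{proof}
The negative of the pencil has all $c_i=\frac1{24}$. By \cite{LWZ21}, the Dubrovin--Zhang hierarchy has a bi-Hamiltonian structure with these central invariants. For $g=0$ all coefficients are holomorphic, and \cite{DLZ06} applies.
\end{proof}

\begin{remark}
For $g>0$ the higher coefficients of the pencil are formal series in $k$. The second assertion of the corollary then needs the uniqueness theorem of \cite{DLZ06} for such coefficients, which we do not reprove. Theorem \ref{thm:main} does not depend on it.
\end{remark}

\section{Action-angle variables and the dispersionless limit}\label{sec:aa}

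\subsection{The commutant of the currents}

For $\xi\in\mf c\otimes\mc A$ we have $\hat\xi=\xi$. So the currents $J$ are central for $K$, and under $H_z$ they generate the gauge transformations $[\partial+q,\xi]$. Their commutant $\mc B$ is closed under both brackets and is preserved by $Z$ and $\mc E$.

Let $\Sigma\subset S$ be a small transversal to the $G_{\mf c}$-orbit of $q^\circ$. By Lemma \ref{lem:generic}(a), $\dim\Sigma=n$, and
$$
q=\Ad(\psi)\bar q-(\partial\psi)\psi^{-1}\,,\qquad\psi\in G_{\mf c}\,,\ \bar q\in\Sigma\,,
$$
is a Miura transformation. Gauge transformations act only on $\psi$, so $\mc B=\mc A(\Sigma)$. Let $P_z=P_H-zP_K$ be the pencil on $\mc B$.

\begin{proposition}\label{prop:symbol}
At a point of $\Sigma$ we have
\begin{equation}\label{eq:det}
\det P_z(\lambda)=\lambda^{r+\ell}\,\varepsilon(\lambda)\prod_\alpha\big(\lambda+\alpha(p^0(z))\big)\,,
\end{equation}
where $\varepsilon$ is independent of $z$ and $\varepsilon(0)\neq0$. Let $v(\lambda)$ be the image of $s$ under the linearization of $q\mapsto\bar q$. If $\Delta(z)\neq0$, then, up to a term independent of $z$,
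\begin{equation}\label{eq:inv}
\Res_{\lambda=0}\,v(-\lambda)^TP_z(\lambda)^{-1}v(\lambda)=(\partial_zp^0|\partial_zp^0)\,.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:H}, $H_z(\lambda)$ is the Schur complement in $\lambda+\ad\phi(z)$ of the block $(\mf g^e)^\perp\to\mf g/\mf g^e$. This block is triangular for the $\ad x$-grading and has constant non-zero determinant. So $\det H_z(\lambda)$ is a constant multiple of $\det(\lambda+\ad\phi(z))$, and
$$
s^TH_z(\lambda)^{-1}s=\big(s\,\big|\,(\lambda+\ad\phi(z))^{-1}s\big)\,.
$$
The residue of this function at $\lambda=0$ is the square of the projection of $s=\partial_z\phi$ on the centralizer of $\phi(z)$. That projection is conjugate to $\partial_zp^0$.

Now apply \eqref{eq:transf} to the variables $(J,\bar q)$. In these variables the symbol is block diagonal, with blocks $\lambda+\ad_{\mf c}J$ and $P_z(\lambda)$. Comparing with the variables $(\psi,\bar q)$, we see that $\det N(\lambda)$ is $\det(\lambda+\ad_{\mf c}J)$ times a unit, that is, $\lambda^\ell$ times a unit. Since $N(\lambda)$ and the first block are independent of $z$, both formulas follow.
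\end{proof}

\subsection{Casimir densities}

From now on $q$ denotes the $\Sigma$-valued variable. For $z\in C^\circ$ there are $\Psi(z)\in G(\mc B)$ and $p(z)\in\mf h\otimes\mc B$ such that
\begin{equation}\label{eq:wkb}
\Psi^{-1}(\partial+\phi(z))\Psi=\partial+p(z)\,,\qquad p(z)^{[0]}=p^0(z)\,.
\end{equation}
Indeed, $\Psi^{[0]}$ diagonalizes $\phi(z)$, and the higher terms are found by inverting $\ad p^0$ on the root spaces. The possible $\Psi^{[0]}$ form a torus bundle, which is trivial over the product of an open Riemann surface and a polydisc. So we may take $\Psi$ holomorphic in $z$ on a neighbourhood of any given compact subset of $C^\circ$. The only freedom is $\Psi\mapsto\Psi e^h$ with $h\in\mf h\otimes\mc B$, which adds $\partial h$ to $p$.

For $\mu\in\mf h$ put $p_\mu=(\mu|p)$ and $R_\mu=\Ad(\Psi)\mu$. Varying \eqref{eq:wkb} shows that $R_\mu(z)$ is a lift of the gradient of $\tint p_\mu(z)$. Also $[\partial+\phi(z),R_\mu(z)]=0$. By \eqref{eq:H}, $p(z)$ consists of Casimir densities of $P_z$. Hence the functionals $\tint p_\mu(z)$ are in involution for the whole pencil: for $z\neq w$ the bracket of $\tint p_\mu(z)$ and $\tint p_{\mu'}(w)$ vanishes for both $P_z$ and $P_w$.

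Diagonalizing $\partial+J$ in the same way gives $\chi\in(\mf h\cap\mf c)\otimes\mc B$ with $\chi^{[0]}=\chi^0$. Its gradients lie in $\mf c$, so it consists of Casimir densities of every $P_z$.

\begin{lemma}\label{lem:kron}
At $q^\circ$ the skew-symmetric matrix $P_z^{[0]}$ has corank $r+\ell$ for all $z\in\mb P^1$. In particular $g\in\mb Z_{\geq0}$. For $z$ running over any infinite subset of $C^\circ$, the covectors $d\chi^0$, $dp^0(z)$ span a space of dimension $n-g$, and the vectors $P_K^{[0]}dp^0(z)$ span a space $T$ of dimension $g$.
\end{lemma}
\begin{proof}
For $z\in C^\circ$ the $r+\ell$ components of $d\chi^0$ and $dp^0(z)$ are independent. Indeed, suppose that $\xi+R_\mu^{[0]}$ vanishes on $\mf g^e$, with $\xi\in\mf c$. Applying $H_z^{[0]}$ gives $[q^\circ,\xi]=0$, so $\xi=0$. Then $\mu=0$ by uniqueness of the lift. So the corank is at least $r+\ell$ for all $z$. By \eqref{eq:det} it equals $r+\ell$ when $\Delta(z)\neq0$. It also equals $r+\ell$ at $z=\infty$, since $\deg\Delta=n$.

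The coefficient $\varepsilon(0)\Delta(z)$ of $\lambda^{r+\ell}$ in \eqref{eq:det} is a combination of minors of $P_z^{[0]}$ of size at least $n-r-\ell$. If the corank jumped at some $z$, it would jump by at least $2$, and all these minors would have a double zero there. This contradicts Lemma \ref{lem:generic}(c).

A skew-symmetric pencil of constant corank is a sum of Kronecker blocks \cite{Tho91}. Hence its kernels span a space of dimension $\frac12(n+r+\ell)=n-g$, which contains $\ker P_K^{[0]}$. The image of this space under $P_K^{[0]}$ has dimension $g$.
\end{proof}

\subsection{The flows of the actions}

Let $X_{\mu,w}=\{\tint p_\mu(w),\cdot\,\}_K$, acting on $\mc B$. It moves $q$ by \eqref{eq:K} with $\hat\xi=R_\mu(w)$, followed by a gauge transformation which returns $q$ to $\Sigma$. Since $[\partial+\phi(z),R_\mu(w)]=(z-w)[s,R_\mu(w)]$, we obtain
\begin{equation}\label{eq:lax}
X_{\mu,w}\phi(z)=[\partial+\phi(z),V]\,,\qquad V=\frac{R_\mu(w)}{w-z}-\nu_{\mu,w}\,,
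\end{equation}
where $\nu_{\mu,w}\in(\mf n+\mf c)\otimes\mc B$ is independent of $z$. Put
\begin{equation}\label{eq:B}
B_{\mu,w}(z)=\Psi(z)^{-1}V\Psi(z)+\Psi(z)^{-1}X_{\mu,w}\Psi(z)\,.
\end{equation}
By \eqref{eq:wkb}, $X_{\mu,w}p(z)=[\partial+p(z),B_{\mu,w}(z)]$. As $\ad(\partial+p)$ is invertible on the root spaces, it follows that
\begin{equation}\label{eq:cons}
B_{\mu,w}(z)\in\mf h\otimes\mc B\,,\qquad X_{\mu,w}p(z)=\partial B_{\mu,w}(z)\,.
\end{equation}
As a function of $z$, $B_{\mu,w}(z)$ is singular only at the points $z=\sigma w$, $\sigma\in W'$. Its polar part there is $\sigma\mu/(w-z)$.

For a cycle $A=\gamma\otimes\mu$, with $\gamma$ a closed curve in $C^\circ$, put
$$
X_A=\oint_\gamma X_{\mu,w}\,dw\,,\qquad B_A(z)=\oint_\gamma B_{\mu,w}(z)\,dw\,,
$$
and extend these definitions by linearity. Thus $X_A$ is the $K$-flow of the action $\oint_\gamma\tint p_\mu(w)\,dw$.

\begin{lemma}\label{lem:actions}
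The fields $X_A$ commute with each other and with $\mc E$, and they are derivations of both brackets. There are cycles $A_1,\dots,A_g$ with classes in $\mc L$ such that the $X_{A_a}^{[0]}$ form a basis of $T$.
\end{lemma}
\begin{proof}
The fields commute because the actions are in involution. For $z$ off the projection of $\gamma$, the field $X_A$ is also the $P_z$-flow of $\oint_\gamma\tint p_\mu(w)\,\frac{dw}{w-z}$. So it preserves both brackets. If $w$ is given weight $\kappa+1$, then $\partial+\phi(w)$ has weight $1$ up to conjugation, and so does $\tint p(w)$. Hence the action has weight $\kappa+2$, and $X_A$ has weight $0$.

For a covector $\zeta$ at $q^\circ$ consider the equivariant differential
$$
\omega_\zeta=\big\langle\zeta,P_K^{[0]}dp^0(w)\big\rangle\,dw\,.
$$
It is holomorphic over $u_i$, because $dp^0=O((w-u_i)^{-\frac12})$. At infinity, Lemma \ref{lem:generic}(b) and $P_H^{[0]}d\chi^0=0$ give
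$$
P_K^{[0]}dp^0(w)=w^{-1}P_H^{[0]}dp^0(w)=o(w^{-1})\,.
$$
So $\omega_\zeta$ is holomorphic on $C$. If $\zeta$ annihilates $X_A^{[0]}$ for all $A\in\mc L$, then $\omega_\zeta$ has zero periods on $\mc L$. Hence $\omega_\zeta=0$, and $\zeta$ annihilates $T$.
\end{proof}

\subsection{The dispersionless limit}\label{sec:displ}

We choose the contours of $A_1,\dots,A_g$ with projections in general position, and write $X_a=X_{A_a}$. Lemma \ref{lem:rect} gives variables $(y,\theta)$ on $\Sigma$ with $X_a=\partial/\partial\theta_a$. The common kernel of the $X_a$ is the algebra $\mc A(M)$ generated by $y$ and $k=\partial\theta$. By Lemma \ref{lem:actions} it is closed under both brackets and preserved by $\mc E$.

The Hamiltonians of the hierarchy satisfy $K\delta h_0=0$ and $H\delta h_j=K\delta h_{j+1}$. Their flows are derivations of both brackets which kill $J$, so they preserve $\mc B$. Moreover,
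$$
\{\tint p_\mu(w),\tint h_{j+1}\}_K=\{\tint p_\mu(w),\tint h_j\}_H=w\{\tint p_\mu(w),\tint h_j\}_K\,.
$$
By induction on $j$ these brackets vanish. So the flows commute with the $X_a$ and preserve $\mc A(M)$. This proves Theorem \ref{thm:main}(a).

Now regrade $\mc A(M)$ by giving $k$ degree zero, and let $Q_z$ be the pencil on it. Let $z$ lie off the projections of the contours. Apply Lemma \ref{lem:cas} to the structure $P_z$ and the density $p(z)$, and then apply Lemma \ref{lem:rect}. We get $F(z)\in\mf h\otimes\mc B$ with $X_aF(z)=B_{A_a}(z)$. Then
\begin{equation}\label{eq:pbar}
\bar p(z)=p(z)-\partial F(z)
\end{equation}
lies in $\mf h\otimes\mc A(M)$ and consists of Casimir densities of $Q_z$. Let $\varpi(z)\in\mf h\otimes\mc O(M)$ be its component of new degree zero. On $k=0$ it equals $p^0(z)$. In the same way $\chi$ gives Casimir densities of all $Q_z$ which reduce to $\chi^0$. The $k_a=\partial\theta_a$ are Casimir densities of all $Q_z$ as well.

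\begin{proposition}\label{prop:displ}
The pencil $Q_z$ has a dispersionless limit $\eta_z$. On $k=0$ we have
\begin{equation}\label{eq:detQ}
\det Q_z(\lambda)=\lambda^n\varepsilon_1(\lambda)\prod_\alpha\big(\lambda+\alpha(p^0(z))\big)\,,
\end{equation}
where $\varepsilon_1$ is independent of $z$ and $\varepsilon_1(0)\neq0$. In particular $\det\eta_z=\varepsilon_1(0)\Delta(z)$ there.
\end{proposition}
\begin{proof}
The degree zero part of a Casimir density is a Casimir function for the degree zero part of the bracket. So the pencil of bivectors $Q_z^{[0]}$ kills $dk$ and the differentials coming from $\chi$. It also vanishes on the pair $d\varpi(w)$, $d\varpi(w')$ when $w,w'$ have different projections.

By Lemma \ref{lem:kron}, these differentials generate the cotangent module of $M$, with $w$ running over a suitable finite set. We can choose two such sets with disjoint projections. Hence $Q_z^{[0]}=0$.

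Passing from $\theta$ to $k$ multiplies the determinant of the symbol by $\pm\lambda^{2g}$, by \eqref{eq:transf}. So \eqref{eq:detQ} follows from \eqref{eq:det}.
\end{proof}

\section{The Frobenius structure and the central invariants}\label{sec:frob}

\subsection{The unit}

The element $L=\frac12(q|q)-\frac12(J|J)$ is gauge invariant, so it lies in $\mc B$.

\begin{lemma}\label{lem:L}
Let $F\in\mc B$, and let $\xi$ be the gradient of $\tint F$ on $S$. Then
\begin{equation}\label{eq:L}
\{\tint F,L\}_K=-(\kappa+1)\,\partial(s|\xi)\,,\qquad
\{L_\lambda F\}_K=(\kappa+1)\lambda\,Z(F)+O(\lambda^2)\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $J$ is central for $K$, formula \eqref{eq:K} with $z=0$ gives
$$
\{\tint F,L\}_K=(q|K\xi)=-(q|[s,\hat\xi])-\partial(f|\nu)\,.
$$
We have $(s|H\xi)=0$. For $\kappa>0$ this holds because $H\xi\in\mf g_{\geq0}$. For $\kappa=0$ it holds because $s\in\mf c$ and $F\in\mc B$. By \eqref{eq:H} it means that $(q|[s,\hat\xi])=\partial(s|\xi)$.

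Next, $(x|K\xi)=0$, since $x\perp\mf g^e$. This gives $(f|\nu)=\kappa(s|\xi)$, and the first formula follows. For the second, apply the first to $F$ times a test function and use skew-symmetry.
\end{proof}

Put $\Gamma_\mu(z)=(\mu|\Psi^{-1}\partial_z\Psi)$, and $\Gamma_A=\oint_\gamma\Gamma_\mu(z)\,dz$ for $A=\gamma\otimes\mu$. Differentiating \eqref{eq:wkb} in $z$ gives $(s|R_\mu)=\partial_zp_\mu-\partial\Gamma_\mu$. So, by \eqref{eq:L},
\begin{equation}\label{eq:tau}
X_AL=(\kappa+1)\,\partial^2\Gamma_A\,.
\end{equation}

\begin{lemma}\label{lem:stokes}
If the projections of $A$ and $A'$ meet transversally, then $X_{A'}\Gamma_A-X_A\Gamma_{A'}=\pm2\pi i\langle A,A'\rangle$.
\end{lemma}
\begin{proof}
Write $X=X_{\mu',w}$ and $B=B_{\mu',w}(z)$. From \eqref{eq:B} we get
$$
X(\Psi^{-1}\partial_z\Psi)=\partial_zB-\Psi^{-1}(\partial_zV)\Psi+[\Psi^{-1}\partial_z\Psi,B]\,.
$$
Since $B$ lies in $\mf h\otimes\mc B$, pairing with $\mu$ gives
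$$
X_{\mu',w}\Gamma_\mu(z)=\partial_z(\mu|B_{\mu',w}(z))-\frac{(R_\mu(z)|R_{\mu'}(w))}{(z-w)^2}\,.
$$
The last term is symmetric in $(\mu,z)$ and $(\mu',w)$. Therefore the holomorphic $2$-form $\big(X_{\mu',w}\Gamma_\mu(z)-X_{\mu,z}\Gamma_{\mu'}(w)\big)dz\wedge dw$ is the differential of
$$
(\mu|B_{\mu',w}(z))\,dw+(\mu'|B_{\mu,z}(w))\,dz\,.
$$
This $1$-form is singular only along $z=\sigma w$. There it differs from $(\mu|\sigma\mu')\,d\log(z-w)$ by a holomorphic form. Apply Stokes' theorem to the torus $\gamma\times\gamma'$, with small discs removed around the points where $\gamma$ crosses some $\sigma\gamma'$.
\end{proof}

Since $\mc L$ is isotropic, $X_a\Gamma_{A_b}=X_b\Gamma_{A_a}$. By Lemma \ref{lem:rect}, $\Gamma_{A_a}=X_a\Theta$ for some $\Theta\in\mc B$. By \eqref{eq:tau}, the element
$$
\bar L=L-(\kappa+1)\partial^2\Theta
$$
lies in $\mc A(M)$. It also satisfies the second formula in \eqref{eq:L}, because a second derivative contributes only $O(\lambda^2)$. Hence $Z$ preserves $\mc A(M)$. Let $Z_0$ and $\bar L_0$ be the parts of $Z$ and $\bar L$ of new degree zero. Then $\bar L_0$ is flat for $\eta_K$, and
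\begin{equation}\label{eq:unit}
(\kappa+1)Z_0=\eta_K(d\bar L_0,\cdot\,)\,.
\end{equation}
The field $Z_0$ is tangent to $k=0$, since $Zk$ is a total derivative in $\mc B$.

By Proposition \ref{prop:displ}, $\det\eta_z$ has $n$ distinct roots $u_i\in\mc O(M)$. By \eqref{eq:exact}, $Z_0u_i=1$. So the $u_i$ are coordinates, the pencil is semisimple, and $Z_0=\sum_i\partial_{u_i}$. This proves Theorem \ref{thm:main}(b).

\subsection{The Euler field}

On $\mc A(M)$, the derivation $\mc E$ minus the new degree is an evolutionary field. Let $\mc E_0$ be its degree zero part. The weights of the two brackets give
$$
\operatorname{Lie}_{\mc E_0}\eta_H=-2\eta_H\,,\qquad\operatorname{Lie}_{\mc E_0}\eta_K=-(\kappa+3)\eta_K\,.
$$
Hence $\mc E_0=(\kappa+1)E$, where $E=\sum_iu_i\partial_{u_i}$. By \eqref{eq:unit}, the flat metric
$$
\eta_K^{-1}=\sum_i\frac{du_i^2}{f^i}=\frac1{\kappa+1}\sum_i\frac{\partial\bar L_0}{\partial u_i}\,du_i^2
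$$
is of Egorov type. The field $\sum_i\partial_{u_i}$ is parallel, and the metric is homogeneous for $E$ of degree $2-\frac{\kappa-1}{\kappa+1}$. These properties define a semisimple Frobenius manifold of charge $\frac{\kappa-1}{\kappa+1}$ with intersection form $\eta_H$ \cite[Lect.~3]{Dub96}. The Lam\'e and rotation coefficients satisfy a holomorphic Pfaffian system in $u$. So their Taylor series at the base point converge.

\subsection{The central invariants}

We work on $k=0$. Rewrite \eqref{eq:inv} in the variables $(y,k)$. The vector $v(\lambda)$ becomes $-Z_0+O(\lambda)$, and $Q_z(\lambda)^{-1}=\lambda^{-1}\eta_z^{-1}+O(1)$. So, up to a term independent of $z$,
$$
\sum_i\frac1{f^i(u_i-z)}=(\partial_zp^0|\partial_zp^0)\,.
$$
Taking residues at $u_i$ and using \eqref{eq:beta}, we find
\begin{equation}\label{eq:fi}
f^i\beta_i=-4(\alpha_i|\alpha_i)\,.
\end{equation}
Near $z=u_i$ the product in \eqref{eq:detQ} is a unit times $\lambda^2-\alpha_i(p^0(z))^2$. Its root is $z=u_i+\lambda^2/\beta_i+O(\lambda^4)$. By \eqref{eq:ci},
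$$
c_i=\frac1{3f^i\beta_i}=-\frac1{12(\alpha_i|\alpha_i)}=-\frac{(\alpha_i^\vee|\alpha_i^\vee)}{48}\,.
$$
Now $c_i$ depends only on $u_i$, and $du_i\neq0$ on $k=0$ because $Z_0$ is tangent to this locus. So the formula holds on all of $M$. This proves Theorem \ref{thm:main}(d).

\subsection{Identification with the Hurwitz space}

It remains to prove \eqref{eq:metric}. We first show that $d_z\varpi=\omega_u$.

The function $\varpi(z)$ does not depend on the choices of $\Psi$ and $F$ in \eqref{eq:pbar}. Indeed, $\Psi\mapsto\Psi e^h$ adds $\partial h$ to $p$ and $X_ah$ to $B_{A_a}$. Changing $F$ by an element of $\mf h\otimes\mc A(M)$ adds to $\bar p$ a total derivative in $\mc A(M)$, which has no part of new degree zero. Hence $\varpi$ is holomorphic and equivariant off the contours and their $W'$-translates.

By \eqref{eq:B}, $B_{A_a}$ is also unchanged by gauge transformations, so $\varpi$ does not depend on $\Sigma$. The construction is therefore invariant under moving $q$ by $-\epsilon s$ and both $z$ and $w$ by $\epsilon$. Thus $(Z_0+\partial_z)\varpi=0$.

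When $z$ crosses $\sigma\gamma$, where $\gamma\otimes\mu$ occurs in $A_a$, the function $B_{A_a}(z)$ jumps by the constant $\pm2\pi i\,\sigma\mu$. So $F$ jumps by this constant times $\theta_a$, and $\varpi$ jumps by its negative times $k_a$. Hence $d_z\varpi$ is single-valued. Its period over a cycle $A$ is $\pm2\pi i\sum_a\langle A,A_a\rangle k_a$, which vanishes for $A\in\mc L$.

The components of $\varpi(z)$ are flat functions for $\eta_z$, so their Taylor series in $u$ converge. By translation invariance, $\varpi(z)$ is a flat function of the intersection form evaluated at $(u_1-z,\dots,u_n-z)$. Such functions are holomorphic in $\sqrt{z-u_i}$ near $z=u_i$ \cite[App.~G]{Dub96}. So $d_z\varpi$ is holomorphic on $C_u$ over finite $z$.

Near infinity, conjugate \eqref{eq:wkb} and \eqref{eq:lax} by $t^{-x}$. By Lemma \ref{lem:generic}(b), the conjugating element $t^{-x}\Psi^{[0]}$ can be taken holomorphic at $t=\infty$, and so are the functions $1/\alpha(p^0)$. The recursion for \eqref{eq:wkb} then shows that all coefficients of $t^{-x}\Psi$ and of $p-t(f+s)$ are bounded. The conjugate of $V$ is bounded, since $\nu\in\mf g_{\geq0}$ and $t^d/z\to0$. So the $B_{A_a}$ are bounded, and $F$ can be chosen bounded. Thus $\varpi-t(f+s)$ is bounded, and $d_z\varpi=\omega_u$.

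Finally, write $\alpha_i(\varpi)^2=\beta_i(u)(z-u_i)+\cdots$ on $M$. Since $\alpha_i(\varpi)$ is flat, the $\eta_z$-square of its differential is independent of $u$. By translation invariance it is independent of $z$ too. As $z\to u_i$ it tends to $-\frac14f^i\beta_i(u)$. So \eqref{eq:fi} holds on all of $M$, and
$$
\frac1{f^i}=-\frac{\beta_i(u)}{4(\alpha_i|\alpha_i)}=-\Res_{z=u_i}\frac{(\omega_u|\omega_u)}{dz}\,.
$$
This completes the proof of Theorem \ref{thm:main}.\qed

\section{The hierarchies for minimal and short nilpotents}

We list what Theorem \ref{thm:main} gives for the hierarchies of \cite{DSKV14}. Let $h^\vee$ be the dual Coxeter number of $\mf g$.

\subsection{Minimal nilpotent, $s=e$}

Here $\kappa=1$ and $\mf c=\mf g_0^f$, so the charge is $0$ and
$$
n=2h^\vee-3\,,\qquad g=h^\vee-r-1\,.
$$
The number $n$ is the number of unknowns in the reduced equations of \cite{DSKV14}. For $\mf g=\mf{sl}_2$ we get the KdV pencil, with $c_1=-\frac1{24}$.

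For $\mf g=\mf{sl}_N$ we have $g=0$. As $e$ has rank one, the spectral curve is the graph of a rational function
$$
z=p^2+u+\sum_{j=1}^{N-2}\frac{v_j}{p-w_j}\,,
$$
after rescaling and shifting $p$. By Corollary \ref{cor:top}, the pencil on the commutant is equivalent to the Dubrovin--Zhang pencil of the space of such functions. For $N=3$ the central invariants were computed in \cite{LZZ15}.

For $E_6$, $E_7$ and $E_8$ we get pencils of topological type on Frobenius manifolds of dimensions $21$, $33$ and $57$, with $g=5$, $10$ and $21$.

\subsection{Short nilpotent, $s=e$}

Again $\kappa=1$ and $\mf c=\mf g_0^f$. The charge is $0$, and $n=\dim\mf g_1$ is the dimension of the Jordan algebra of the corresponding Svinolupov equation. For the algebra of $m\times m$ matrices, $n=m^2$ and $g=\frac12(m-1)(m-2)$. For the exceptional Jordan algebra, $n=27$ and $g=8$. Both pencils are of topological type.

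\subsection{Minimal nilpotent, embeddable $s\in\mf g_{\frac12}$}

Here $\kappa=\frac12$ and $\mf c=\mf g_0^s$, so the charge is $-\frac13$ and $n=4h^\vee-8$. For $\mf g=\mf{sl}_3$ we have $\mf c=0$, $n=4$ and $g=1$. The Frobenius manifold is the Hurwitz space of genus one curves with a function having a single pole, of order three.

\end{document}
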